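\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Classical Limit of a Stationary Quantum Time Series\\ Near the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shift and gauge invariant Gaussian state of $n$ bosonic modes is described by a quantum spectral density $a\ge1$, where the value $1$ is the vacuum. Nussbaum and Szko{\l}a showed that a geometric regression model is asymptotically at least as informative as this quantum time series, if $a$ varies in a Sobolev ball of smoothness $\alpha>1/2$ and stays at a fixed distance from the vacuum. We remove the latter condition and determine exactly when a classical approximation exists. On the part of the ball where $a\ge1+\eps_n$, with $\eps_n\ge0$ arbitrary, the two models are asymptotically equivalent if and only if $\alpha>1$ or $n^{2\alpha-1}\eps_n\to\infty$. In every other case the quantum time series is not asymptotically equivalent to any classical model. For $\alpha\le1$ both Le Cam deficiencies have the exact order $\min\{1,(n^{2\alpha-1}\eps_n)^{-1/2}\}$. The channels attaining this order are explicit and use no preliminary estimator.
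\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

Two sequences of experiments are asymptotically equivalent in the sense of Le Cam if data from either one can be converted into data from the other, with an error that vanishes uniformly in the parameter. For a classical stationary Gaussian sequence, Golubev, Nussbaum and Zhou \cite{GNZ10} proved equivalence to independent observations indexed by frequency, and to Gaussian white noise. They assumed that the spectral density has smoothness above $1/2$ and is bounded away from zero. Such lower bounds are customary in the subject. For the white noise approximation of density estimation and of Poisson processes, Ray and Schmidt-Hieber \cite{RS18,RS19} studied how small the lower bound may be, and found the order of the deficiencies for H\"older smoothness at most $1$.

The quantum version of Le Cam's distance was developed for parametric models in \cite{GJ07,KG09} and applied to a nonparametric model in \cite{BGN18}. The quantum analog of a stationary Gaussian sequence was considered by Mosonyi \cite{Mos09} in a testing problem. The work closest to ours is that of Nussbaum and Szko{\l}a \cite{NS25}, who compare this quantum time series with a regression model of independent geometric variables. Their Theorem 1.1 says that the regression model is asymptotically at least as informative, over Sobolev balls of smoothness $\alpha>1/2$. They obtain the converse for finite dimensional ($d$-dependent) models. All their results assume that the spectral density satisfies $a\ge1+M^{-1}$ for a fixed $M$.

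The function $(a-1)/2$ is the mean number of photons per mode at a given frequency. The assumption therefore excludes weak fields, and spectra with dark bands. The band limited thermal source for which Nair and Tsang \cite{NT15} study photon counting in the Fourier modes is an example. The distance from the vacuum also affects the number of copies needed to learn an unstructured Gaussian state \cite{CMMP26}.

In this paper the gap between $a$ and the vacuum may shrink with $n$ or be absent. We find the necessary and sufficient condition for equivalence with geometric regression, and show that no other classical model can take its place when the condition fails.

\subsection{The asymptotic setup}

Let $\mathbb{T}$ be the interval $[-\pi,\pi]$ with its endpoints identified, and let $\lambda=d\omega/2\pi$. Write $f_k=\int e^{-ik\omega}f\,d\lambda$, and let $A_n(f)=(f_{k-j})_{j,k=1}^n$ be the Toeplitz matrix of $f$.

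For an $n\times n$ matrix $X$, let $X_F$ be the operator on the symmetric Fock space over $\mathbb{C}^n$ which acts as $X^{\otimes k}$ on the $k$-particle subspace. Then $X_FY_F=(XY)_F$ and $(X_F)^*=(X^*)_F$. If $X$ has operator norm less than $1$, then $X_F$ is trace class and
\begin{equation}\label{fock}
\Tr X_F=1/\det(I-X)
\end{equation}
(cf.\ \cite[Appendix]{Mos09}). For $Q\ge0$, the centered gauge invariant Gaussian state with symbol $I+2Q$ has density operator
\[
\rho(Q)=\det(I+Q)^{-1}\big(Q(I+Q)^{-1}\big)_F .
\]
In \cite{NS25} it is written $\mathfrak{N}_n(0,I+2Q)$. We have $\rho(Q_1\oplus Q_2)=\rho(Q_1)\otimes\rho(Q_2)$, and $U_F\rho(Q)U_F^*=\rho(UQU^*)$ for unitary $U$. For one mode, $\rho(x)$ is diagonal in the number basis, and the photon number has the geometric law with mean $x$,
\[
\mathrm{G}[x](k)=x^k/(1+x)^{k+1},\qquad k=0,1,\dots
\]

A quantum spectral density is a function $a\in L^2(\lambda)$ with $a\ge1$. Throughout we write $q=(a-1)/2$. Divide $[-\pi,\pi]$ into $n$ consecutive cells $W_{j,n}$ of equal length, and let $J_{j,n}(q)$ be the average of $q$ over $W_{j,n}$. For a set $\Theta$ of spectral densities, the quantum time series and the geometric regression experiment of \cite{NS25} are
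\[
\cE_n(\Theta)=\big(\rho(A_n(q)),\ a\in\Theta\big),\qquad
\cF_n(\Theta)=\Big(\bigotimes_{j=1}^n\mathrm{G}[J_{j,n}(q)],\ a\in\Theta\Big).
\]

\subsection{Quantum Le Cam distance}

For experiments $\cE=(\rho_\theta)$ and $\cF=(\sigma_\theta)$ with a common parameter set, put
\[
\delta(\cE,\cF)=\inf_T\sup_\theta\|T\rho_\theta-\sigma_\theta\|_1,\qquad
\Delta(\cE,\cF)=\max\{\delta(\cE,\cF),\delta(\cF,\cE)\}.
\]
Here $T$ runs over the channels, that is, the completely positive trace preserving maps between the preduals. The states need not be faithful. A \emph{classical} experiment is a dominated family of probability measures, regarded as states on a commutative von Neumann algebra. We write $\cE\sim\cF$ if $\Delta(\cE,\cF)=0$. The deficiency obeys the triangle inequality, and it does not increase when both experiments are tensored with a third.

\subsection{Main theorems}

Fix $\alpha>0$, $M>1$ and $\bar\eps>0$ with $(1+\bar\eps)^2<M$. For $0\le\eps\le\bar\eps$ let
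\[
\Theta(\alpha,M,\eps)=\Big\{a:\ a_0^2+\sum_k|k|^{2\alpha}|a_k|^2\le M,\quad a\ge1+\eps\Big\}.
\]
The condition on $\bar\eps$ keeps this set from degenerating, and it is used only for the negative results. The parameter set $\Theta_1(\alpha,M)$ of \cite{NS25} corresponds to $\eps=M^{-1}$.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\eps_n\in[0,\bar\eps]$, and let the parameter set at stage $n$ be $\Theta(\alpha,M,\eps_n)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta(\cE_n,\cF_n)\to0$.
\item[(ii)] $\delta(\cF_n,\cE_n)\to0$.
\item[(iii)] $\delta(\cE_n,\cF_n)\to0$.
\item[(iv)] There are classical experiments $\cP_n$ with $\Delta(\cE_n,\cP_n)\to0$.
\item[(v)] Either $\alpha>1$, or $n^{2\alpha-1}\eps_n\to\infty$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{NS25} is statement (ii) for $\alpha>1/2$ and constant $\eps_n>0$. Without a gap, the critical smoothness is $1$ instead of $1/2$. Up to that smoothness we also obtain the order of the approximation.

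\begin{theorem}\label{rate}
Let $0<\alpha\le1$. There are $c,C>0$, depending only on $\alpha,M,\bar\eps$, such that for all $n\ge4$ and $\eps\in[0,\bar\eps]$, over $\Theta(\alpha,M,\eps)$, both $\delta(\cE_n,\cF_n)$ and $\delta(\cF_n,\cE_n)$ lie between $c\,r_n$ and $C\,r_n$, where
\[
r_n=\min\big\{1,\ (n^{2\alpha-1}\eps)^{-1/2}\big\}.
\]
\end{theorem}

The upper bound comes from an inequality for arbitrary bounded parameter sets. Define
\[
\Omega_n(f)^2=\sum_k\min(k^2/n,\,n)\,|f_k|^2 .
\]

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. If $\eps>0$ and $1+\eps\le a\le B$ for all $a\in\Theta$, then for $n\ge2$
\[
\Delta(\cE_n(\Theta),\cF_n(\Theta))\le C\sqrt{B/\eps}\ \sup_{a\in\Theta}\Omega_n(a).
\]
\end{theorem}

For $\alpha>1$ a different pair of channels works with no gap at all.

\begin{theorem}\label{gapless}
If $1<\alpha<2$, then over $\Theta(\alpha,M,0)$
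\[
\Delta(\cE_n,\cF_n)\le C_{\alpha,M}\,n^{-(\alpha-1)/(2\alpha+2)} .
\]
\end{theorem}

\begin{remark}
Let $\cG_n$ be the white noise experiment $dY_\omega=\operatorname{arccosh}(a(\omega))\,d\omega+(2\pi/n)^{1/2}dW_\omega$. Theorem 1.2 of \cite{NS25} states that $\Delta(\cF_n,\cG_n)\to0$ over $\Theta_1(\alpha,M)$ for $\alpha>1$. Hence $\Delta(\cE_n,\cG_n)\to0$ there as well.

Over $\Theta(\alpha,M,0)$, however, $\delta(\cG_n,\cE_n)$ stays away from zero for every $\alpha$. To see this, test $a=1$ against $a=1+2/n$. In $\cE_n$, rejecting when a photon is found has size $0$ and power tending to $1-e^{-1}$. In $\cG_n$ the problem tends to $N(0,1)$ against $N(2,1)$, where vanishing size forces vanishing power. So geometric regression remains a valid approximation in a range where white noise does not.
\end{remark}

We do not determine the exact order of $\Delta(\cE_n,\cF_n)$ for $\alpha>1$, nor the precise range of gaps in which white noise is a valid approximation.

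The proofs in \cite{GNZ10,NS25} compare a Toeplitz model with a slightly longer or shorter circulant one. To reach the threshold in (v) we use channels that neither add nor discard modes. One of them is photon counting in the Fourier modes, whose number operators are the observables used in \cite[Section 3]{NS25}. Our main estimate (Lemma \ref{decouple}) shows that a photon count is only weakly correlated with the remaining quantum system. This also permits the construction of a channel in the opposite direction. Theorems \ref{general} and \ref{gapless} are proved in Sections \ref{sec:gap} and \ref{sec:nogap}, and Theorems \ref{rate} and \ref{main} in Section \ref{sec:non}.

\paragraph{Further notation.}
The norm of $L^2(\lambda)$ is $\|\cdot\|$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Inner products are linear in the second argument. We write $x\asymp y$ if $x/y$ lies between two positive constants. By Parseval's identity,
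\begin{equation}\label{modulus}
\Omega_n(f)^2\asymp n^2\int_0^{1/n}\|f(\cdot+h)-f\|^2\,dh .
\end{equation}
Also $\Omega_k(f)\asymp\Omega_n(f)$ when $k\asymp n$.

Let $\omega_{j,n}=\pi(2j-1-n)/n$ be the midpoint of $W_{j,n}$, and let $\lambda_n$ be the uniform law on these $n$ points. Put $e_t(\omega)=e^{-it\omega}$, so that $A_n(f)$ has entries $\langle e_t,fe_u\rangle$ in $L^2(\lambda)$. Any $n$ consecutive $e_t$ form an orthonormal basis of $L^2(\lambda_n)$, and in that space $e_{t+n}=(-1)^{n-1}e_t$. Define
\[
\tilde A_n(f)=\big(\langle e_t,fe_u\rangle_{L^2(\lambda_n)}\big)_{t,u=1}^n=\sum_{j=1}^n f(\omega_{j,n})\,\mathbf u_{j,n}\mathbf u_{j,n}^*,
\]
where the orthonormal vectors $\mathbf u_{j,n}=n^{-1/2}(e^{it\omega_{j,n}})_{t=1}^n$ are the \emph{Fourier modes}. Let $\bar q_n$ be the step function equal to $J_{j,n}(q)$ on $W_{j,n}$, and put
\[
\tau_n(q)=\rho(A_n(q)),\qquad \sigma_n(q)=\rho(\tilde A_n(\bar q_n)).
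\]
In the Fourier modes, $\sigma_n(q)=\bigotimes_j\rho(J_{j,n}(q))$. Counting photons and preparing number states therefore show that
\begin{equation}\label{Fsigma}
\cF_n\sim(\sigma_n(q),\ a\in\Theta).
\end{equation}
In Section \ref{sec:gap} all constants $C$ are absolute.

\section{Informativity bounds with a gap}\label{sec:gap}

\subsection{Distance of states in terms of symbols}

The first lemma holds up to the vacuum. It follows from Glauber's representation of a thermal state as a mixture of coherent states \cite{Glb63}.

\begin{lemma}\label{coupling}
Let $Q$ and $Q'$ be the Gram matrices of vectors $x_1,\dots,x_n$ and $y_1,\dots,y_n$ in a Hilbert space. Then
\[
\|\rho(Q)-\rho(Q')\|_1^2\le4\sum_t\|x_t-y_t\|^2 .
\]
\end{lemma}

\begin{proof}
Let $|z\rangle$ be the coherent vector with amplitude $z\in\mathbb{C}^n$. If $Z$ is a centered circular complex Gaussian vector with $EZZ^*=Q$, then $\rho(Q)=E|Z\rangle\langle Z|$. For one mode this is the representation of $\mathrm G[x]$ as an exponential mixture of Poisson laws, and the general case follows by diagonalizing $Q$.

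Choose $(Z,Z')$ jointly Gaussian, with the Gram matrix of all $2n$ vectors as covariance. Then $E|Z-Z'|^2=\sum_t\|x_t-y_t\|^2$. The trace norm distance between the pure states $|z\rangle$ and $|z'\rangle$ is $2(1-e^{-|z-z'|^2})^{1/2}\le2|z-z'|$. The claim follows by convexity.
\end{proof}

Let $H^1$ be the space of absolutely continuous functions on $\mathbb T$ with derivative in $L^2$. For $g\in H^1$, let $g^\circ$ be the step function equal to $g(\omega_{j,n})$ on $W_{j,n}$. The Cauchy--Schwarz inequality on each half cell gives
\begin{equation}\label{sampling}
\|g-g^\circ\|\le\frac\pi n\|g'\|,\qquad\text{and so}\qquad \|g\|_{L^2(\lambda_n)}\le\|g\|+\frac\pi n\|g'\| .
\end{equation}

\begin{lemma}\label{replace}
For real $g\in H^1$ put $\eta_n(g)=n^{1/2}\|\sqrt q-g\|+n^{-1/2}\|g'\|$. Each of the quantities
\[
\|\tau_n(q)-\rho(A_n(g^2))\|_1,\qquad \|\sigma_n(q)-\rho(\tilde A_n(g^2))\|_1,\qquad n^{1/2}\|\sqrt q-\sqrt{\bar q_n}\|
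\]
is at most $C\eta_n(g)$.
\end{lemma}

\begin{proof}
For the first, apply Lemma \ref{coupling} to $\sqrt q\,e_t$ and $ge_t$ in $L^2(\lambda)$. On each cell, $\sqrt{\bar q_n}$ is the quadratic mean of $\sqrt q$. The triangle inequality on each cell and \eqref{sampling} therefore give
\[
\big\|\sqrt{\bar q_n}-|g^\circ|\big\|\le\big\|\sqrt q-|g^\circ|\big\|\le\|\sqrt q-g^\circ\|\le\pi n^{-1/2}\eta_n(g).
\]
This bounds the third quantity. For the second, apply Lemma \ref{coupling} to $\sqrt{\bar q_n}\,e_t$ and $|g|e_t$ in $L^2(\lambda_n)$.
\end{proof}

\subsection{Approximation of Toeplitz matrices}

For the rest of this section, $n\ge2$, $m=\lceil n/2\rceil$ and $r=\lfloor n/2\rfloor$. A slowly varying rotation turns a segment of $n$ modes into a circle of $m$ modes and a segment of $r$ modes. The rotation is the folding operation known from lapped transforms and local trigonometric bases \cite{PB86,CM91}.

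\begin{proposition}\label{fold}
There is an orthogonal $n\times n$ matrix $\Phi$, not depending on $q$, such that:
\begin{enumerate}
\item[(i)] $\|\Phi_F^*\,\tau_n(q)\,\Phi_F-\sigma_m(q)\otimes\tau_r(q)\|_1\le C\,\Omega_n(\sqrt q)$;
\item[(ii)] the restriction of $\sigma_n(q)$ to the last $r$ modes is within $C\,\Omega_n(\sqrt q)$ of $\tau_r(q)$ in trace norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be the partial Fourier sum of $\sqrt q$ over $|k|<m/2$. Then $\eta_N(g)\le C\Omega_n(\sqrt q)$ for $N=r,m,n$. By Lemma \ref{replace} we may replace $\tau_N(q)$ by $\rho(A_N(g^2))$ and $\sigma_N(q)$ by $\rho(\tilde A_N(g^2))$.

The polynomial $g^2$ has degree less than $m$, and $\lambda_n$ agrees with $\lambda$ on polynomials of degree less than $n$. So the last $r\times r$ diagonal block of $\tilde A_n(g^2)$ equals $A_r(g^2)$. This proves (ii).

For (i), consider the vectors $\xi_t=(e_t,0)$ and $\zeta_t=(0,e_t)$ in $L^2(\lambda_m)\oplus L^2(\lambda)$. Put $\chi=(-1)^{m-1}$ and $\theta_t=\frac\pi2\min\{1,\max(t,0)/r\}$. Define a map $U$ into $L^2(\lambda)$ by
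\begin{align*}
U\xi_t&=\sin\theta_t\;e_t+\chi\cos\theta_t\;e_{t+m},&&0\le t\le m,\\
U\zeta_t&=\cos\theta_t\;e_t-\chi\sin\theta_t\;e_{t+m},&&t\in\mathbb{Z}.
\end{align*}
This is consistent with $\xi_m=\chi\xi_0$, because $\theta_0=0$ and $\theta_m=\pi/2$. For $1\le t\le r$, the pair $(\xi_t,\zeta_t)$ is sent to an orthonormal basis of the span of $e_t$ and $e_{t+m}$. Moreover $U\xi_t=e_t$ for $r<t\le m$, $U\zeta_t=e_t$ for $t\le0$, and $U\zeta_t=-\chi e_{t+m}$ for $t>r$. Hence $U$ is unitary. It maps $(b_1,\dots,b_n)=(\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_r)$ to an orthonormal basis of the span of $e_1,\dots,e_n$. Let $\Phi=(\langle e_t,Ub_i\rangle)_{t,i}$.

Let $V$ denote multiplication by $e_1$ on either space. The operator $UV-VU$ sends each of $\xi_t$ ($0\le t<m$) and $\zeta_t$ ($t\in\mathbb Z$) to a vector of norm at most $\theta_{t+1}-\theta_t$. Thus $\|UV-VU\|_2^2\le\pi^2/(2r)$, and by telescoping
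\[
\|UV^k-V^kU\|_2^2\le\pi^2k^2/(2r),\qquad k\in\mathbb Z .
\]
The operator $UV^k-V^kU$ sends $\xi_t$ and $\zeta_t$ into the span of those $e_u$ with $u\equiv t+k \pmod m$. For $|k|<m/2$ these operators are therefore mutually orthogonal in the Hilbert--Schmidt inner product. Writing $g$ also for the multiplication operator, we get
\[
\|Ug-gU\|_2^2\le\frac{\pi^2}{2r}\|g'\|^2\le C\,\Omega_n(\sqrt q)^2 .
\]
The vectors $Ugb_i$ have Gram matrix $\tilde A_m(g^2)\oplus A_r(g^2)$, and the vectors $gUb_i$ have Gram matrix $\Phi^*A_n(g^2)\Phi$. Lemma \ref{coupling} gives (i).
\end{proof}

\subsection{Decoupling by photon counting}

Let $S(\rho\|\sigma)$ be the relative entropy. We use its monotonicity under channels and the inequality $\|\rho-\sigma\|_1^2\le2S(\rho\|\sigma)$; see \cite{OP93}. For faithful $\sigma$ we also have
\begin{equation}\label{renyi}
S(\rho\|\sigma)\le\log\|\rho\sigma^{-1/2}\|_2^2 .
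\end{equation}
Indeed, in terms of the eigenvalues $\rho_i,\sigma_j$ and eigenvectors $x_i,y_j$, the left side is $\sum_{i,j}\rho_i|\langle x_i,y_j\rangle|^2\log(\rho_i/\sigma_j)$, and Jensen's inequality applies.

To \emph{count} a mode will mean to measure its photon number and leave it in the observed number state. This channel is the average over all phase rotations of that mode.

\begin{lemma}\label{decouple}
Let $Q=\begin{pmatrix}d&b^*\\ b&Q'\end{pmatrix}>0$ with $d$ scalar, and let $\cD$ count the first mode. Then
\[
S\big(\cD\rho(Q)\,\big\|\,\rho(d)\otimes\rho(Q')\big)\le|b|^2\,\frac{b^*Q'^{-1}b}{d}.
\]
\end{lemma}

The point of the lemma is that the bound has degree four in $b$.

\begin{proof}
For complex $|z|\le1$ put
\[
Q_0=d\oplus Q',\qquad D_z=\begin{pmatrix}0&\bar zb^*\\ zb&0\end{pmatrix},\qquad Q_z=Q_0+D_z,\qquad R_z=Q_z(I+Q_z)^{-1}.
\]
Then $Q_z>0$, and $\cD\rho(Q)$ is the average of $\rho(Q_z)$ over $|z|=1$. Since $R_0^{-1}=I+Q_0^{-1}$,
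\[
(I+Q_z)(I-R_zR_0^{-1}R_w)(I+Q_w)=I+Q_0-D_zQ_0^{-1}D_w .
\]
Here $D_zQ_0^{-1}D_w=(\bar zw\,b^*Q'^{-1}b)\oplus(z\bar w\,bb^*/d)$. The determinant of the right side is thus
\begin{equation}\label{det}
\det(I+Q_0)\,(1-z\bar wx)(1-\bar zwy),\qquad x=\frac{b^*(I+Q')^{-1}b}{d},\quad y=\frac{b^*Q'^{-1}b}{1+d}.
\end{equation}
As $Q>0$, we have $b^*Q'^{-1}b<d$, so $x<1$ and $y<d/(1+d)$.

It follows that the Hermitian matrix $I-R_zR_0^{-1}R_z$ is nonsingular on the closed unit disc. It is positive at $z=0$, hence on the whole disc. So $R_zR_0^{-1/2}$ has operator norm less than $1$, and
\[
Y_z=\rho(Q_z)\rho(Q_0)^{-1/2}=\frac{\det(I+Q_0)^{1/2}}{\det(I+Q_z)}\,(R_zR_0^{-1/2})_F
\]
is a Hilbert--Schmidt operator. By \eqref{fock} and \eqref{det},
\[
\Tr Y_zY_w^*=(1-z\bar wx)^{-1}(1-\bar zwy)^{-1}.
\]
Expand both factors in geometric series and average over $|z|=|w|=1$. This gives
\[
\|(\cD\rho(Q))\rho(Q_0)^{-1/2}\|_2^2=(1-xy)^{-1}.
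\]
By \eqref{renyi}, the relative entropy is at most $xy/(1-xy)\le(1+d)xy$. This is no larger than the stated bound.
\end{proof}

\subsection{Photon counts of the Fourier modes}

Let $\cD_N$ be the channel that counts the Fourier modes $\mathbf u_{1,N},\dots,\mathbf u_{N,N}$ of the first $N$ sites and leaves the other $n-N$ sites alone. We treat two cases together:
\[
(\mu,N)=(\lambda,n)\qquad\text{and}\qquad(\mu,N)=(\lambda_n,m).
\]
In both cases $x\mapsto\sum_tx_te_t$ embeds $\mathbb{C}^n$ isometrically in $L^2(\mu)$. Write $\omega_j=\omega_{j,N}$, and let $v_j$ be the image of $\mathbf u_{j,N}$. Then
\begin{equation}\label{fejer}
|v_j(\omega)|^2=\sum_{|l|<N}\Big(1-\frac{|l|}N\Big)e^{il(\omega-\omega_j)}\le\frac{\pi^2}{N|\omega-\omega_j|^2},
\end{equation}
where $|\omega-\omega_j|$ is the distance on $\mathbb T$. Define probability measures $\nu_j=|v_j|^2\mu$, and put $\bias_j(h)=\int h\,d\nu_j-h(\omega_j)$.

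\begin{lemma}\label{kernel}
For $u>0$ and $h\in H^1$,
\[
\nu_j\big(|\omega-\omega_j|+2\pi/n>u\big)\le\frac C{nu},\qquad \sum_{j=1}^N|\bias_j(h)|^2\le\frac Cn\|h'\|^2 .
\]
\end{lemma}

\begin{proof}
The first bound is trivial for $u\le4\pi/n$. Otherwise it follows by integrating or summing \eqref{fejer} over $|\omega-\omega_j|>u/2$.

For the second, write $h=h^-+h^+$, where $h^-$ contains the frequencies $|k|<n/4$. For such $k$, \eqref{fejer} gives $\int e^{ik\omega}d\nu_j=(1-|k|/N)e^{ik\omega_j}$. When $\mu=\lambda_n$ this uses $|k+l|<n$. These exponentials are orthonormal in $L^2(\lambda_N)$, so
\[
\sum_j|\bias_j(h^-)|^2=\|(h^-)'\|^2/N .
\]
Next, $\sum_j|v_j|^2=N$ by \eqref{fejer}. Hence
\[
\sum_j|\bias_j(h^+)|^2\le2N\big(\|h^+\|_{L^2(\mu)}^2+\|h^+\|_{L^2(\lambda_N)}^2\big).
\]
Since $\|h^+\|\le4\|h'\|/n$, \eqref{sampling} bounds this by $C\|h'\|^2/n$.
\end{proof}

\begin{proposition}\label{count}
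If $\eps/2\le q\le B$ with $\eps>0$ and $B\ge1$, then
\[
\|\cD_n\tau_n(q)-\sigma_n(q)\|_1+\|\cD_m\sigma_n(q)-\sigma_m(q)\otimes\tau_r(q)\|_1\le C\sqrt{B/\eps}\ \Omega_n(q).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $f=\sum_{|k|<n}(1-|k|/n)q_ke^{ik\omega}$ be the Fej\'er mean of $q$. Then
\[
\eps/2\le f\le B,\qquad n\|q-f\|^2=\Omega_n(q)^2,\qquad\|f'\|^2\le n\,\Omega_n(q)^2 .
\]
The square root is Lipschitz on $[\eps/2,\infty)$ with constant at most $\eps^{-1/2}$. Together with \eqref{modulus}, this gives
\begin{equation}\label{roots}
\eta_n(\sqrt f)+\eta_m(\sqrt f)+\Omega_n(\sqrt q)\le C\eps^{-1/2}\Omega_n(q).
\end{equation}
By Lemma \ref{replace}, we may replace the state to be counted by $\rho(Q)$, where $Q=A_n(f)$ in the first case and $Q=\tilde A_n(f)$ in the second. In either case $Q$ is the compression of multiplication by $f$ to $\mathcal H=\operatorname{span}(e_1,\dots,e_n)\subset L^2(\mu)$.

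\medskip\noindent\textbf{Step 2.} Write $Q$ in the block form of Lemma \ref{decouple} with respect to $\mathcal H=\mathbb{C}v_j\oplus v_j^\perp$, with blocks $d_j,b_j,Q_j'$. Let $\rho_{\rm rest}$ be the restriction of $\rho(Q)$ to the last $n-N$ sites; this factor is absent if $N=n$. We claim that
\begin{equation}\label{chain}
\Sigma:=S\Big(\cD_N\rho(Q)\,\Big\|\,\bigotimes_{j=1}^N\rho(d_j)\otimes\rho_{\rm rest}\Big)\le\sum_{j=1}^N|b_j|^2\,\frac{b_j^*Q_j'^{-1}b_j}{d_j}.
\end{equation}
The second state is the product of the marginals of the first. All entropies are finite, since the mean photon number is finite. By the chain rule, $\Sigma$ is the sum over $j$ of the mutual information, in $\cD_N\rho(Q)$, between mode $j$ and the system formed by the modes $j+1,\dots,N$ and the remaining sites. That system is obtained from all modes other than $j$ by a channel, which discards some of them and counts others. Monotonicity and Lemma \ref{decouple} give \eqref{chain}.

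\medskip\noindent\textbf{Step 3.} Fix $j$. Put $\varphi=f(\omega_j)$, and let $X=f(\omega)$ with $\omega$ distributed as $\nu_j$. Then $d_j=EX$. Since $b_j$ is an orthogonal projection of $(f-\varphi)v_j$,
\begin{equation}\label{first}
|b_j|^2\le E(X-\varphi)^2 .
\end{equation}
The variational formula for the Schur complement and the Cauchy--Schwarz inequality give
\[
d_j-b_j^*Q_j'^{-1}b_j=\min\Big\{\int f|v|^2d\mu:\ v\in\mathcal H,\ \langle v_j,v\rangle=1\Big\}\ge\frac1{EX^{-1}} .
\]
Using $1-1/t\le\log t\le t-1$, we obtain
\begin{equation}\label{second}
\frac{b_j^*Q_j'^{-1}b_j}{d_j}\le\log E\frac X\varphi+\log E\frac\varphi X\le E\frac{(X-\varphi)^2}{\varphi X}.
\end{equation}

\medskip\noindent\textbf{Step 4.} We estimate these expectations with a maximal function, in the manner of Hedberg \cite{Hed72}. Let $\gamma_j$ be the infimum over $W_{j,N}$ of the centered Hardy--Littlewood maximal function of $|f'|$. The maximal theorem in $L^2$ gives
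\begin{equation}\label{gamma}
\sum_j\gamma_j^2\le Cn\|f'\|^2 .
\end{equation}
Each point of $W_{j,N}$ is within $2\pi/n$ of $\omega_j$, so $|f(\omega)-\varphi|\le2\gamma_j(|\omega-\omega_j|+2\pi/n)$. By Lemma \ref{kernel},
\begin{equation}\label{weak}
P(|X-\varphi|>y)\le C\gamma_j/(ny),\qquad y>0.
\end{equation}
Since $|X-\varphi|\le B$, integration yields
\begin{equation}\label{firstb}
E(X-\varphi)^2\le CB\gamma_j/n .
\end{equation}

For \eqref{second}, we use $(t-1)^2/t\le4(t-1-\log t)$ when $t\ge1/2$, and $(t-1)^2/t\le1/t$ when $t<1/2$. Take $t=X/\varphi$, and apply \eqref{weak} with $y=\varphi/2$. This gives
\begin{equation}\label{secondb}
E\frac{(X-\varphi)^2}{\varphi X}\le\frac{2\varphi}{\eps}P(X<\varphi/2)+4\psi_j\le\frac{C\gamma_j}{n\eps}+4\psi_j,
\end{equation}
where
\[
\psi_j=E\Big(\frac X\varphi-1-\log\frac X\varphi\Big)=\frac{\bias_j(f)}\varphi-\bias_j(\log f).
\]
Lemma \ref{kernel} shows that $\sum_j\psi_j^2\le C\|f'\|^2/(n\eps^2)$. Insert \eqref{first}, \eqref{second}, \eqref{firstb} and \eqref{secondb} into \eqref{chain}. By \eqref{gamma} and the Cauchy--Schwarz inequality,
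\[
\Sigma\le\frac{CB}n\sum_j\gamma_j\Big(\frac{\gamma_j}{n\eps}+\psi_j\Big)\le\frac{CB\|f'\|^2}{n\eps}\le\frac{CB}\eps\,\Omega_n(q)^2 .
\]

\medskip\noindent\textbf{Step 5.} Thus $\cD_N\rho(Q)$ is within $C\sqrt{B/\eps}\,\Omega_n(q)$ of $\bigotimes_j\rho(d_j)\otimes\rho_{\rm rest}$ in trace norm. Furthermore
\[
\sum_j\Big(\sqrt{d_j}-\sqrt{f(\omega_j)}\Big)^2\le\eps^{-1}\sum_j|\bias_j(f)|^2\le C\eps^{-1}\Omega_n(q)^2 .
\]
By Lemma \ref{coupling}, we may therefore replace $\bigotimes_j\rho(d_j)$ by $\rho(\tilde A_N(f))$. By Lemma \ref{replace} and \eqref{roots}, we may then replace it by $\sigma_N(q)$. In the second case $\rho_{\rm rest}$ may be replaced first by the corresponding restriction of $\sigma_n(q)$, and then by $\tau_r(q)$, using Proposition \ref{fold}(ii). Each replacement costs at most $C\eps^{-1/2}\Omega_n(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use \eqref{Fsigma} and $\Omega_n(a)=2\Omega_n(q)$. By Proposition \ref{count}, the channel $\cD_n$ takes $\tau_n(q)$ to $\sigma_n(q)$ with the stated error. In the other direction, apply $\cD_m$ to $\sigma_n(q)$ and then conjugate by $\Phi_F$. By Proposition \ref{count}, Proposition \ref{fold}(i) and \eqref{roots}, the result is $\tau_n(q)$ up to the stated error.
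\end{proof}

\section{Informativity bounds without a gap}\label{sec:nogap}

The proof of Proposition \ref{count} needs a gap, but Proposition \ref{fold} does not. We now apply the latter repeatedly, until the remaining segment is short enough to be discarded. For a set $\Theta$ of spectral densities put
\[
w_n=\sup_{a\in\Theta}\Omega_n(\sqrt q),\qquad \bar q=\sup_{a\in\Theta}\int q\,d\lambda .
\]

\subsection{Comparing geometric regression models}

As in \cite[Section 2.5]{NS25}, we compare different sample sizes through the infinite divisibility of the geometric law. Put $p=q/(1+q)$. Let $\Pi_t(q)$ be the law of the Poisson process on $\mathbb T\times\{1,2,\dots\}$ with intensity $t\,k^{-1}p(\omega)^k\,\lambda(d\omega)$ at $(\omega,k)$. Let $\cN_t=(\Pi_t(q),\ a\in\Theta)$.

\begin{lemma}\label{poisson}
For $t,u>0$ and $n\ge1$,
\[
\cN_t\otimes\cN_u\sim\cN_{t+u},\qquad\Delta(\cN_t,\cN_u)\le2\sqrt{\bar q}\,\big|\sqrt t-\sqrt u\big|,\qquad\Delta(\cF_n,\cN_n)\le Cw_n .
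\]
\end{lemma}

\begin{proof}
The first relation follows from superposition and thinning. The $L^1$ distance between two Poisson laws is at most twice the $L^2$ distance between the square roots of their intensities. This gives the second relation, since $\sum_kp^k/k=\log(1+q)\le q$.

For the third, put $q=s^2$ and consider the curve $s\mapsto(p^{k/2}/\sqrt k)_{k\ge1}$ in $\ell^2$. Its squared speed is
\[
(1+s^2)^{-3}\sum_kkp^{k-1}=(1+s^2)^{-1}\le1 .
\]
Hence $\|\Pi_n(q)-\Pi_n(\bar q_n)\|_1\le2n^{1/2}\|\sqrt q-\sqrt{\bar q_n}\|$. This is at most $Cw_n$ by Lemma \ref{replace}, with $g$ the partial Fourier sum of $\sqrt q$ over $|k|\le n$.

Under $\Pi_n(\bar q_n)$, the likelihood depends only on the sums of the marks $k$ over the cells $W_{j,n}$. These sums are thus sufficient, and they are independent. If $p$ is the value on a cell, the sum over that cell has generating function
\[
\exp\Big(\sum_k(z^k-1)p^k/k\Big)=\frac{1-p}{1-pz}.
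\]
So the $j$-th sum has law $\mathrm G[J_{j,n}(q)]$, and $(\Pi_n(\bar q_n),\ a\in\Theta)\sim\cF_n$.
\end{proof}

\begin{proposition}\label{iterate}
Let $n_i=\lfloor2^{-i}n\rfloor$, and let $l\ge1$ satisfy $n_l\ge1$. Then, with an absolute constant $C$,
\[
\Delta(\cE_n,\cF_n)\le C\sum_{i=0}^lw_{n_i}+C\,n_l\sqrt{\bar q/n}.
\]
\end{proposition}

\begin{proof}
Write $w=\sum_{i=0}^lw_{n_i}$ and $r=n_l$. Conjugation by $\Phi_F$ is an invertible channel. Proposition \ref{fold}(i), \eqref{Fsigma} and Lemma \ref{poisson} therefore give
\[
\Delta(\cE_{n_i},\ \cN_{n_i-n_{i+1}}\otimes\cE_{n_{i+1}})\le Cw_{n_i},\qquad i<l .
\]
Adding these bounds, we get $\Delta(\cE_n,\cN_{n-r}\otimes\cE_r)\le Cw$. Discarding $\cE_r$ shows that $\delta(\cE_n,\cN_{n-r})\le Cw$.

Conversely, $\delta(\cN_{2r},\cE_r)\le Cw_r$ by Lemma \ref{poisson} and Proposition \ref{fold}(ii). Since $\cN_{n+r}\sim\cN_{n-r}\otimes\cN_{2r}$, it follows that $\delta(\cN_{n+r},\cE_n)\le Cw$. Finally, $\Delta(\cN_{n\pm r},\cF_n)\le2r\sqrt{\bar q/n}+Cw_n$ by Lemma \ref{poisson}.
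\end{proof}

\subsection{Smoothness of the square root}

The next lemma is a Sobolev form of Glaeser's argument \cite{Gla63} for square roots of nonnegative functions.

\begin{lemma}\label{sqrt}
If $1<\alpha<2$ and $q\ge0$, then
\[
\Omega_n(\sqrt q)^2\le C_\alpha\,n^{1-\alpha}\Big(\sum_k|k|^{2\alpha}|q_k|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume the sum is finite, extend $q$ periodically, and put
\[
D(x)^2=\int_{\mathbb R}|q'(x+u)-q'(x)|^2\,|u|^{1-2\alpha}\,du .
\]
By Parseval's identity, $\|D\|^2=C_\alpha\sum_k|k|^{2\alpha}|q_k|^2$. For almost every $x$, the Cauchy--Schwarz inequality gives
\[
|q(x+t)-q(x)-tq'(x)|\le D(x)|t|^\alpha\qquad\text{for all }t .
\]
Since $q(x\pm t)\ge0$, this implies $t|q'(x)|\le q(x)+D(x)t^\alpha$ for $t>0$. Hence, for $0<h\le t$,
\begin{equation}\label{glaeser}
|q(x+h)-q(x)|\le\frac ht\big(q(x)+2D(x)t^\alpha\big).
\end{equation}

Let $y=|\sqrt{q(x+h)}-\sqrt{q(x)}|$. If $q(x)\le D(x)h^\alpha$, take $t=h$ in \eqref{glaeser}. Then $y^2\le|q(x+h)-q(x)|\le3D(x)h^\alpha$. If $q(x)>D(x)h^\alpha>0$, take $t=(q(x)/D(x))^{1/\alpha}>h$. Then
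\[
y^2\le\frac{|q(x+h)-q(x)|^2}{q(x)}\le9q(x)(h/t)^2\le9q(x)(h/t)^\alpha=9D(x)h^\alpha .
\]
If $D(x)=0$, letting $t\to\infty$ gives $y=0$. So $y^2\le9D(x)h^\alpha$ in all cases. Integrate over $x$ and use \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapless}]
On $\Theta(\alpha,M,0)$ we have $\bar q\le\sqrt M$, and $w_k\le Ck^{(1-\alpha)/2}$ by Lemma \ref{sqrt}. The sum in Proposition \ref{iterate} is then bounded by a geometric series, and
\[
\Delta(\cE_n,\cF_n)\le C\big(n_l^{(1-\alpha)/2}+n_l\,n^{-1/2}\big).
\]
Choose $l$ with $n_l\asymp n^{1/(\alpha+1)}$.
\end{proof}

\section{Nonequivalence}\label{sec:non}

In this section $0<\alpha\le1$ and $n\ge4$. Constants may depend on $\alpha$, $M$ and $\bar\eps$.

\subsection{Lower bounds for the deficiencies}

\begin{lemma}\label{tv}
Fix $c_1>0$. Suppose that $c_1/n\le\beta\le1/c_1$, $0<\eta\le\beta$ and $\kappa:=\eta\sqrt{n/\beta}\le1/2$. Let $h_1,\dots,h_n\in[-1,1]$ satisfy $\sum_jh_j^2\ge c_1n$. Then
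\[
\Big\|\bigotimes_j\mathrm G[\beta+\eta h_j]-\mathrm G[\beta]^{\otimes n}\Big\|_1\ge c\kappa,
\]
where $c>0$ depends only on $c_1$.
\end{lemma}

\begin{proof}
Let $L$ be the likelihood ratio, and take expectations under $\mathrm G[\beta]^{\otimes n}$. Summing a geometric series gives
\[
E(L-1)^2=\prod_j\Big(1-\frac{\eta^2h_j^2}{\beta(1+\beta)}\Big)^{-1}-1\le2\kappa^2 .
\]
Let $N_j$ be the observations and $T=(n\beta)^{-1/2}\sum_jh_j(N_j-\beta)$. Then $E[(L-1)T]\ge c_1\kappa$. The second and fourth central moments of $N_j$ are at most $C\beta$, so $ET^4\le C(1+(n\beta)^{-1})\le C$. By H\"older's inequality,
\[
c_1\kappa\le(E|L-1|)^{1/2}\big(E(L-1)^2\big)^{1/4}(ET^4)^{1/4}\le C(\kappa\,E|L-1|)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For $\alpha\le1$ we have $\min(k^2/n,n)\le n^{1-2\alpha}|k|^{2\alpha}$, so $\Omega_n(a)^2\le Mn^{1-2\alpha}$. If $\alpha>1/2$, the parameter set is uniformly bounded by the Cauchy--Schwarz inequality. The upper bound then follows from Theorem \ref{general} and $\Delta\le2$. If $\alpha\le1/2$ or $\eps=0$, it is trivial.

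The lower bound uses aliasing, as do the counterexamples for regression in \cite{BL96}. If two parameter values give the same state in one experiment, then its deficiency with respect to another experiment is at least half the distance between the two states in the latter. We compare $q=\beta$ with $q=\beta+\eta h$, where
\[
\beta=\eps/2+c_0n^{-\alpha},\qquad\eta=\min\big\{c_0n^{-\alpha},\ \tfrac12\sqrt{\beta/n}\big\},
\]
and $h$ is a real trigonometric polynomial of degree at most $2n$ with mean zero and $|h|\le1$. Both spectral densities satisfy
\[
a\ge1+\eps,\qquad a_0\le1+\bar\eps+2c_0,\qquad\sum_k|k|^{2\alpha}|a_k|^2\le16c_0^2 .
\]
So they lie in $\Theta(\alpha,M,\eps)$ for a small constant $c_0$. Since $\alpha\le1$, we have $n\beta\ge c_0$ and
\[
\kappa=\eta\sqrt{n/\beta}=\min\{1/2,\ c_0n^{1/2-\alpha}\beta^{-1/2}\}\ge c\,r_n .
\]
Let $l=\lfloor n/3\rfloor$ and $\zeta=(-1)^nl/(n+l)$, so that $1/6\le|\zeta|\le1/4$. Direct integration gives
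\[
J_{j,n}\big(\cos((n+l)\,\cdot)\big)=\zeta\,J_{j,n}\big(\cos(l\,\cdot)\big)=\zeta\,\frac{\sin(\pi l/n)}{\pi l/n}\cos(l\omega_{j,n}).
\]

First take $h(\omega)=\cos((n+l)\omega)$. Then $A_n(h)=0$, so the two states in $\cE_n$ coincide. As $\sum_j\cos^2(l\omega_{j,n})=n/2$, we have $\sum_jJ_{j,n}(h)^2\ge cn$. Lemma \ref{tv} gives $\delta(\cE_n,\cF_n)\ge c\kappa$.

Next take $h(\omega)=\frac12\big(\zeta\cos(l\omega)-\cos((n+l)\omega)\big)$. All its local averages vanish, so the two laws in $\cF_n$ coincide. The eigenvalues $h_j$ of $A_n(h)$ lie in $[-1,1]$, and
\[
\sum_jh_j^2=\|A_n(h)\|_2^2=(n-l)\zeta^2/8\ge cn .
\]
Counting photons in the eigenmodes of $A_n(h)$ produces the two laws of Lemma \ref{tv}. Hence $\delta(\cF_n,\cE_n)\ge c\kappa$.
\end{proof}

\subsection{Distance from all classical experiments}

For two states consider the fidelity and the affinity,
\[
\mathsf F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1,\qquad\mathsf A(\rho,\sigma)=\Tr\rho^{1/2}\sigma^{1/2}.
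\]
Both are multiplicative under tensor products, and neither decreases under a channel \cite{Uhl76,Uhl77}. For probability measures both equal the Hellinger affinity.

\begin{lemma}\label{witness}
Let $\rho_0,\rho_1$ be states of an experiment $\cE$ on Fock space, and let $\cP$ be classical. Then
\[
\mathsf F(\rho_0,\rho_1)-\mathsf A(\rho_0,\rho_1)\le4\,\Delta(\cE,\cP)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Powers--St{\o}rmer inequality $\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$ \cite{PS70}, moving both arguments by at most $u$ in norm changes $\mathsf F$ and $\mathsf A$ by at most $2\sqrt u$. Let $u>\Delta(\cE,\cP)$, and let $P_0,P_1$ be the laws corresponding to $\rho_0,\rho_1$. Applying monotonicity once in each direction gives
\[
\mathsf F(\rho_0,\rho_1)\le\mathsf F(P_0,P_1)+2\sqrt u=\mathsf A(P_0,P_1)+2\sqrt u\le\mathsf A(\rho_0,\rho_1)+4\sqrt u .\qedhere
\]
\end{proof}

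\begin{proposition}\label{quantum}
For every $H<\infty$ there is $c>0$ such that, whenever $n^{2\alpha-1}\eps\le H$,
\[
\Delta\big(\cE_n(\Theta(\alpha,M,\eps)),\cP\big)\ge c\qquad\text{for every classical }\cP .
\]
\end{proposition}

\begin{proof}
Constants may now depend on $H$. We construct two spectral densities whose states carry a bounded expected number of photons in the modes where they differ, and are far from commuting there.

\medskip\noindent\textbf{Step 1.} Put $K=\lceil n^{2\alpha-1}/4\rceil\le n/2$ and $L=\lceil n/K\rceil$. For $\theta\in\{0,\pi/L\}$ let
\[
h_\theta(\omega)=\frac1L\sum_{|k|<L}e^{ik(K\omega-\theta)},\qquad q=\beta+\eta h_\theta,\qquad\eta=\frac{c_0}K,\qquad\beta=\frac\eps2+2\eta .
\]
Since $|h_\theta|\le2$, we have $a\ge1+\eps$ and $a_0\le1+\bar\eps+5c_0$. Since $(L-1)K<n\le LK$,
\[
\sum_k|k|^{2\alpha}|a_k|^2\le8n^{2\alpha}\eta^2/L\le8c_0^2\,n^{2\alpha-1}/K\le32c_0^2 .
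\]
So both densities belong to $\Theta(\alpha,M,\eps)$ for a small constant $c_0$. Also $K\eps\le H+\bar\eps$, so $\beta\asymp\eta\asymp1/K$.

\medskip\noindent\textbf{Step 2.} The matrix $A_n(q)$ is a direct sum over the $K$ residue classes modulo $K$. Each class has size $\ell\in\{L-1,L\}$, with $\ell\ge2$. Its block is
\[
\beta I+\eta'v_\theta v_\theta^*,\qquad\eta'=\eta\ell/L,\qquad v_\theta=\ell^{-1/2}(e^{ik\theta})_{k=1}^\ell .
\]
The angle $\phi$ between the two vectors satisfies
\[
\cos\phi=|\langle v_0,v_{\pi/L}\rangle|=\frac{\sin(\pi\ell/2L)}{\ell\sin(\pi/2L)}.
\]
This lies in $(0,1)$ and tends to $2/\pi$ as $L\to\infty$. Hence $\sin\phi\cos\phi\ge c$.

The modes orthogonal to both vectors are in the same state under both parameters, so they contribute a factor $1$ to $\mathsf F$ and to $\mathsf A$. We are left with $Q_i=\beta I+\eta'P_i$, $i=0,1$, on $\mathbb{C}^2$. Here $P_0,P_1$ are rank one projections at angle $\phi$, and they are real in a suitable basis.

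\medskip\noindent\textbf{Step 3.} We have $(Q_i(I+Q_i)^{-1})^{1/2}=xI+yP_i$, with $x\asymp y\asymp K^{-1/2}$ and $x+y<1$. Put
\[
X=(xI+yP_0)(xI+yP_1),\qquad Z=\det(I+Q_0)^{-1}=\det(I+Q_1)^{-1}.
\]
Then $\rho(Q_0)^{1/2}\rho(Q_1)^{1/2}=ZX_F$ and $|X_F|=|X|_F$. By \eqref{fock}, this block has
\[
\mathsf A=Z/\det(I-X),\qquad\mathsf F=Z/\det(I-|X|).
\]
The eigenvalues of $X$ and of $|X|$ lie in $(0,1)$. In particular $\mathsf A\ge Z\ge e^{-C/K}$.

A real $2\times2$ matrix with positive determinant satisfies
\[
(\Tr|X|)^2=\|X\|_2^2+2\det X=(\Tr X)^2+(X_{12}-X_{21})^2 .
\]
Here $|X_{12}-X_{21}|=y^2\sin\phi\cos\phi\ge c/K$ and $\Tr|X|\le C/K$. Thus $\Tr|X|-\Tr X\ge c/K$. Since $\det|X|=\det X$,
\[
\frac{\mathsf F}{\mathsf A}=1+\frac{\Tr|X|-\Tr X}{\det(I-|X|)}\ge1+\frac cK .
\]
Multiplying over the $K$ blocks, we find that the two $n$-mode states satisfy $\mathsf A\ge e^{-C}$ and $\mathsf F\ge(1+c)\mathsf A$. Lemma \ref{witness} completes the proof.
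\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (v). If $\alpha\le1$, then (i) follows from Theorem \ref{rate}. If $\alpha>1$, then $\Theta(\alpha,M,\eps_n)\subset\Theta(\alpha',M,0)$ for $\alpha'=\min(\alpha,3/2)$, and (i) follows from Theorem \ref{gapless}. Clearly (i) implies (ii), (iii) and (iv).

If (v) fails, then $\alpha\le1$ and $n^{2\alpha-1}\eps_n$ is bounded along a subsequence. Along it, Theorem \ref{rate} excludes (ii) and (iii), and Proposition \ref{quantum} excludes (iv).
\end{proof}

\end{document}
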